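\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:koszul}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Coend}{\operatorname{Coend}}
\newcommand{\Cob}{\mathrm{C}}
\newcommand{\Cadj}{\mathrm{C}^{\triangle}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\comp}{\mathbin{\vartriangleleft}}
\newcommand{\cog}[1]{#1\text{-}\mathsf{cog}}
\newcommand{\calg}[1]{#1\text{-}\widehat{\mathsf{alg}}}
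\newcommand{\standing}[1]{\begin{center}\setlength{\fboxsep}{8pt}%
  \fbox{\begin{minipage}{0.82\textwidth}\centering #1\end{minipage}}%
  \end{center}}

\title{A short proof of the Cobar equivalence\\ for linear coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Grignou and Lejay proved that, for a locally conilpotent curved cooperad
$Q$, coalgebras over the operad $\Omega Q$ and complete curved $Q$-algebras
have the same homotopy theory. We give a short proof, in the same generality,
which never describes a cofree coalgebra. The Cobar resolution of a coalgebra
$V$ turns out to be a retract of a mapping cylinder quasi-isomorphic to $V$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Mathematical context}

\subsubsection{The adjoint of Cobar is hard to compute}

Let $Q$ be a locally conilpotent curved cooperad and let $\Omega Q$ be the
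associated quasi-free dg-operad. Coalgebras over $\Omega Q$ are not required
to be conilpotent; $\mathsf A_\infty$-, $\mathsf L_\infty$- and
$\mathsf E_\infty$-coalgebras are examples. Le Grignou and Lejay~\cite{LL}
relate them to complete curved $Q$-algebras through the Cobar adjunction
\[
  \begin{tikzcd}
    \cog{\Omega Q} \ar[rr, shift left=1.5, "\Cob"]
    && \calg Q. \ar[ll, shift left=1.5, "\Cadj"]
  \end{tikzcd}
\]
Their main theorem asserts that the unit $V\to\Cadj\Cob V$ is a
quasi-isomorphism, so that the adjunction is a model equivalence. Le Grignou
and Roca i Lucio extended it to quasi-planar cooperads over any
field~\cite{LR}. Petersen, Roca i Lucio and Yalin use this adjunction to
compare chain-level and $\infty$-categorical Koszul dualities~\cite{PRY}.

The difficulty is that $\Cadj\Cob V$ is a cofree graded coalgebra, and such a
coalgebra is only accessible as a subobject of an infinite product~\cite{An}.
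The proof in~\cite[\S11]{LL} writes a homotopy on this product when $Q$ is
quasi-planar, checks that it preserves the subobject, and inverts its boundary
by means of several nested filtrations. A general $Q$ is then replaced by a
quasi-planar resolution built from the Barratt--Eccles operad. That reduction
relies on the homotopy theory of curved cooperads, on d\'evissage equivalences
and on the homotopy invariance of categories of coalgebras.

\subsubsection{Universal objects are retracts}

Although $W=\Cadj\Cob V$ is hard to describe, its universal property is
simple: strict morphisms to $W$ are the same as $\infty$-morphisms to $V$.
Suppose that the universal $\infty$-morphism $W\rightsquigarrow V$ factors as
\[
  W\longrightarrow E\overset{\sim}{\rightsquigarrow}V,
\]
where the first arrow is strict and the second is an
$\infty$-quasi-isomorphism. The second arrow is classified by a strict morphism
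$E\to W$, which has to be a retraction of the first. Hence $W\to V$ is a
retract of a quasi-isomorphism.

This argument comes from two-dimensional monad theory. Blackwell, Kelly and
Power~\cite[\S4]{BKP} use its dual, with the pseudo-limit of an arrow in the
role of $E$, to study classifiers of weak morphisms; see also Lack and
Shulman~\cite[\S2.4]{LS}. As far as we know, it has not been applied to the
Cobar adjunction. In the linear setting, the closest work is that of Hoffbeck,
Leray and Vallette~\cite{HLV}. They trade $\infty$-morphisms for zig-zags of
strict morphisms over properads, where no such adjunction is available.

\subsection{Mathematical content}

We show that one may take for $E$ the mapping cylinder of the
$\infty$-morphism. It is a push-out of $Q$-algebras which are free as graded
algebras, so it can be written down on generators. This gives the main theorem
of~\cite{LL}.

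\begin{introA}
Let $Q$ be a locally conilpotent curved cooperad. Every $\Omega Q$-coalgebra
$V$ maps quasi-isomorphically to $\Cadj\Cob V$ by the unit, and the Cobar
adjunction is a model equivalence.
\end{introA}

The proof occupies \S\ref{sec:main}. It has two ingredients, both classical in
nature and both proved here. The first is the dictionary between coalgebra
structures and derivations (\S\ref{sec:free}). It is the Rosetta stone
of~\cite{LV}, in the form given in~\cite{LL}. The second is the existence of
cylinders of coalgebras (\S\ref{sec:cyl}). We obtain them from coendomorphism
operads of diagrams, following Rezk~\cite{Re}, Berger and Moerdijk~\cite{BM},
Fresse~\cite{Fr}, and Johnson and Yau~\cite{JY}. The planar and the symmetric
cases are treated together, and $Q$ is never replaced by another cooperad.

The introduction of~\cite{LL} states the equivalence for any cofibrant operad
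of which $Q$ is a Koszul dual. We derive this form in \S\ref{sec:koszul}, which
is not needed for Theorem~\ref{thm:main}.

\begin{introB}
The same conclusions hold for the coalgebras over a cofibrant dg-operad $P$
equipped with a quasi-isomorphism $\Omega Q\to P$.
\end{introB}

From~\cite{LL} we take only the objects that these statements are about: the
adjunction and, for the words `model equivalence', the two model structures.
Their construction is not repeated. The proof that the unit is a
quasi-isomorphism uses nothing about $\Cadj$ beyond its being a right adjoint,
and it uses neither model structure.

\subsection{Notations and terminology}

\begin{itemize}
  \item As in~\cite{LL}, $\comp$ is the composition product of symmetric
        sequences and $\Cadj$ is the right adjoint of $\Cob$. Our $\Omega Q$ is
        written $\mathrm B^{\square}Q$ there.
  \item Complexes are unbounded, differentials have degree $-1$, and the Koszul
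        sign rule is in force.
  \item `Injective' and `surjective' stand for degree-wise monomorphism and
        degree-wise epimorphism. A subobject described by equations on
        elements is the corresponding kernel.
\end{itemize}

\subsection{Standing hypotheses}\label{sec:hyp}

Graded objects and complexes are taken in a ground category $\A$ as
in~\cite[\S\S1, 5]{LL}. In particular $\A$ is presentable, abelian, closed
symmetric monoidal and semi-simple. The main example is the category of vector
spaces over a field. We keep the alternative of~\cite{LL}.

\standing{Either $\A$ is $\mathbb Q$-linear, or all operads and cooperads are
planar, in which case the symmetric groups are to be erased from what follows.}

By semi-simplicity, injections and surjections of graded objects split, and
acyclic complexes are contractible. When $\A$ is $\mathbb Q$-linear, averaging
makes these splittings and contractions equivariant under any finite group
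that acts. There is no finiteness assumption and no restriction in arities $0$
and $1$.

\section{Free algebras and the Cobar functor}\label{sec:free}

\standing{From now on, $(Q=\one\oplus\Qb,w,\tau,d_Q,\theta)$ is a locally
conilpotent curved cooperad.}

\subsection{Definitions}

For a graded object $X$ and a graded symmetric sequence $M$, put
\[
  X^M=\prod_{n\geq0}\,[M(n),X^{\otimes n}]^{\mathbf S_n}.
\]
Precomposition with a map $h$ of sequences is written $X^h$, so that
$X^hX^{h'}=(-1)^{|h||h'|}X^{h'h}$. Given parallel maps $u$ and $b$, with $u$ of
degree $0$, we write $\sh(u,b)$ for the family of maps
$\sum_{k+1+l=n}u^{\otimes k}\otimes b\otimes u^{\otimes l}$, and $\sh(u,b)^M$
for postcomposition with it. Tensoring maps gives a natural morphism
$\ell:(X^N)^M\to X^{M\comp N}$.

The cooperad $Q$ has decomposition $w$ and counit $\tau$. The coderivation
$d_Q$ has degree $-1$ and the curvature $\theta:Q\to\one$ has degree $-2$. Both
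vanish on $\one$, and they satisfy $\tau d_Q=0$, $\theta d_Q=0$ and
\begin{equation}\label{eq:curv}
  d_Q^2=\bigl(\id\comp\sh(\tau,\theta)-\theta\comp\id\bigr)\,w .
\end{equation}
Let $F_n\Qb$ be the part of $\Qb$ whose iterated decompositions only involve
trees with at most $n$ vertices, and let $F_nQ=\one\oplus F_n\Qb$. This
coradical filtration starts with $F_0\Qb=0$, is stable under $d_Q$, and is
exhaustive by local conilpotence. Let $\overline w$ be the restriction of $w$
to $\Qb$, with its two trivial terms removed. Counting vertices gives
\begin{equation}\label{eq:corad}
  \overline w(F_n\Qb)\subset F_{n-1}\Qb\comp F_{n-1}Q .
\end{equation}

A \emph{graded $Q$-algebra} is an algebra $(\Lambda,a)$ over the monad
$X\mapsto X^Q$, whose unit is $i=X^\tau$ and whose product is $a=X^w\ell$. We
regard $X$ as a subobject of the free algebra $X^Q=X\oplus X^{\Qb}$ through
$i$, and call it the object of generators. A \emph{derivation} of $\Lambda$ is
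a degree $-1$ endomorphism $D$ such that
\[
  Da=a\bigl(\sh(\id,D)^Q-\Lambda^{d_Q}\bigr).
\]
The operator $\Theta=a\Lambda^\theta$ commutes with all morphisms of graded
$Q$-algebras, and it restricts to $X^\theta$ on the generators of $X^Q$. A
\emph{(curved) $Q$-algebra} is a graded $Q$-algebra with a derivation such that
$D^2=\Theta$. The complete ones form a full subcategory $\calg Q$. It contains
those which are free as graded algebras, and these are the only ones that we
shall manipulate.

\subsection{Derivations of free algebras}

\begin{lemma}[Checking on generators]\label{lem:gen}
Let $X$ be a graded object.
\begin{enumerate}
  \item Each degree $-1$ map $b:X\to X^Q$ extends to a unique derivation,
        namely $D_b=a\sh(i,b)^Q-X^{d_Q}$.
  \item Let $X^Q$ and $\Lambda$ carry derivations. A morphism of graded
        algebras $f:X^Q\to\Lambda$ commutes with them as soon as $fD=Df$ on $X$.
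  \item A derivation of $X^Q$ satisfies $D^2=\Theta$ as soon as it does so
        on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a morphism of graded algebras $f:X^Q\to\Lambda$, call
\emph{$f$-derivation} a map $\delta:X^Q\to\Lambda$ such that
$\delta a=a\sh(f,\delta)^Q$. Precomposing with $i^Q$ gives
$\delta=a\sh(fi,\delta i)^Q$, so $\delta$ is determined by $\delta i$.

(1) Two derivations differ by an $\id$-derivation, whence uniqueness. The map
$-X^{d_Q}$ vanishes on $X$, and it is a derivation because $d_Q$ is a
coderivation. The map $\delta=a\sh(i,b)^Q$ extends $b$. It is an
$\id$-derivation, since naturality of $\ell$ and associativity of $a$ give
\[
  \delta a=a\,a^Q\sh\bigl(i^Q,\sh(i,b)^Q\bigr)^Q=a\sh(\id,\delta)^Q .
\]

(2) The map $fD-Df$ is an $f$-derivation.

(3) Write $\Lambda=X^Q$. As $D$ and $d_Q$ are odd,
$D^2a=a(\sh(\id,D^2)^Q-\Lambda^{d_Q^2})$. Associativity gives
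\[
  \Theta a=a\Lambda^{(\theta\comp\id)w}
  \quad\text{and}\quad
  a\sh(\id,\Theta)^Q=a\Lambda^{(\id\comp\sh(\tau,\theta))w}.
\]
By~\eqref{eq:curv}, $D^2-\Theta$ is therefore an $\id$-derivation.
\end{proof}

Let $\pr:X^Q\to X$ be the projection. The \emph{linear part} of a morphism of
graded algebras $f:X^Q\to Y^Q$ is $f_0=\pr\,f\,i$. Since
$w(\one)=\one\comp\one$ and $d_Q(\one)=0$, we have
\begin{equation}\label{eq:lin}
  \pr\,f=f_0\,\pr
  \quad\text{and}\quad
  \pr\,D_b=(\pr\,b)\,\pr .
\end{equation}
In particular $(f'f)_0=f'_0f_0$, and $(u^Q)_0=u$ for a graded map $u$.

\subsection{The Cobar functor}

A coalgebra over a dg-operad $P$ is a complex $V$ with a morphism of dg-operads
$P\to\Coend_V$, where $\Coend_V(n)=[V,V^{\otimes n}]$. Morphisms of coalgebras
are always strict. Colimits of coalgebras are computed on underlying complexes.
A morphism of operads $g$ induces a restriction functor $g^*$.

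The operad $\Omega Q$ is the free graded operad on $s^{-1}\Qb$. Its
differential is the one for which morphisms to a dg-operad $(O,m,\upsilon)$
correspond to \emph{twisting morphisms}. These are the degree $-1$ maps
$\phi:\Qb\to O$, extended by zero on $\one$, such that
\begin{equation}\label{eq:MC}
  \partial\phi+\phi\star\phi+\upsilon\theta=0,
\end{equation}
where $\partial\phi=d_O\phi+\phi d_Q$ and
$\phi\star\phi=m\bigl(\phi\comp\sh(\upsilon\tau,\phi)\bigr)w$.

Let $X$ be a graded object and let $\xi:X\to X^{\Coend_X}$ be the evaluation
map. Transposition $\phi\mapsto\widehat\phi=X^\phi\xi$ is a bijection from maps
$\Qb\to\Coend_X$ to maps $X\to X^{\Qb}$. Hence each degree $-1$ map
$b:X\to X^Q$ can be written uniquely as
\[
  b=i\,d-\widehat\phi,
\]
with $d:X\to X$ and $\phi:\Qb\to\Coend_X$ of degree $-1$.

\begin{lemma}[Rosetta stone]\label{lem:rosetta}
The pair $(X^Q,D_b)$ is a $Q$-algebra if and only if $(X,d,\phi)$ is an
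$\Omega Q$-coalgebra. A graded map $u$ between two $\Omega Q$-coalgebras is a
morphism of coalgebras if and only if $u^Q$ commutes with the derivations.
\end{lemma}

\begin{proof}
We have $D_b=\sh(\id,d)^Q-X^{d_Q}-a\sh(i,\widehat\phi)^Q$, so
\[
  D_b\,b=i\,d^2
  -\Bigl(\widehat\phi\,d+\bigl(\sh(\id,d)^Q-X^{d_Q}\bigr)\widehat\phi\Bigr)
  +a\sh(i,\widehat\phi)^Q\,\widehat\phi .
\]
The bracket is the transpose of $\partial\phi$, where $\Coend_X$ carries the
derivation induced by $d$. By the definition of composition in $\Coend_X$, the
last term is
\[
  X^w\,X^{\id\comp\sh(\upsilon\tau,\phi)}\,X^{\phi\comp\id}\,X^m\,\xi
  =-X^{\phi\star\phi}\,\xi .
\]
Finally $X^\theta$ is the transpose of $\upsilon\theta$. Thus
\[
  (D_b^2-\Theta)\,i
  =i\,d^2-X^{\partial\phi+\phi\star\phi+\upsilon\theta}\,\xi .
\]
The two terms lie in the summands $X$ and $X^{\Qb}$ respectively, and the first
claim follows from Lemma~\ref{lem:gen}(3). By Lemma~\ref{lem:gen}(2), $u^Q$
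commutes with the derivations if and only if $u^Qb=bu$. This says that $u$
commutes with the differentials and with the operations that generate
$\Omega Q$.
\end{proof}

\begin{definition}
The \emph{Cobar construction} of an $\Omega Q$-coalgebra $(V,d,\phi)$ is
$\Cob V=(V^Q,D_b)$, and $\Cob u=u^Q$ on morphisms. An \emph{$\infty$-morphism}
$U\rightsquigarrow V$ is a morphism of $Q$-algebras $\Cob U\to\Cob V$.

If a twisting morphism $\alpha:\Qb\to P$ corresponds to $g:\Omega Q\to P$, we
put $\Cob_\alpha=\Cob\,g^*:\cog P\to\calg Q$, and $\Cadj_\alpha$ denotes its
right adjoint.
\end{definition}

These are the functors of~\cite[\S9]{LL}. By~\eqref{eq:lin}, the linear part of
an $\infty$-morphism is a chain map.

\section{Cylinders of coalgebras}\label{sec:cyl}

A dg-operad is \emph{cofibrant} if morphisms out of it lift along surjective
quasi-isomorphisms of dg-operads. The next lemma is well known over a
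field~\cite{Hi,LG}. We include its proof to cover our ground category.

\begin{lemma}\label{lem:cof}
The operad $\Omega Q$ is cofibrant.
\end{lemma}

\begin{proof}
Let $O\to O'$ be a surjective quasi-isomorphism with kernel $N$, and let
$\psi:\Omega Q\to O'$ be a morphism. Choose an equivariant map $h$ with
$dh+hd=\id_N$ (\S\ref{sec:hyp}). Let $P_n\subset\Omega Q$ be the free suboperad
on $G_n=s^{-1}F_n\Qb$, so that $P_0=\one$. By~\eqref{eq:corad}
and~\eqref{eq:MC}, we have $dG_n\subset G_n+P_{n-1}$.

Assume that $\psi$ has been lifted on $P_{n-1}$. Equivariant splittings allow
us to extend this lift to a morphism of graded operads $\beta:P_n\to O$ over
$\psi$. The defect $e=d\beta-\beta d$ takes values in $N$, vanishes on
$P_{n-1}$, and satisfies $de+ed=0$. Let $\beta':P_n\to O$ be the morphism of
graded operads equal to $\beta-he$ on $G_n$. It still lies over $\psi$, and it
agrees with $\beta$ on $P_{n-1}$. So it equals $\beta-he$ on $G_n+P_{n-1}$, and
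on $G_n$ we get
\[
  d\beta'-\beta'd=e-dhe+hed=e-(dh+hd)e=0 .
\]
Hence $\beta'$ is a morphism of dg-operads. By induction, $\psi$ lifts on
$\Omega Q=\varinjlim P_n$.
\end{proof}

For a chain map $u:A\to B$, let $\Coend_u\subset\Coend_A\times\Coend_B$ be the
suboperad of pairs $(x,y)$ such that $u^{\otimes n}x=yu$. A morphism
$P\to\Coend_u$ is a pair of $P$-coalgebra structures for which $u$ is a
morphism.

\begin{lemma}\label{lem:fact}
Over a cofibrant dg-operad $P$, every morphism of coalgebras $u:A\to B$ factors
as an injective morphism $j:A\to Z$ followed by a quasi-isomorphism
$\pi:Z\to B$.
\end{lemma}

\begin{proof}
Embed the complex $A$ in the cone $K$ of its identity, and put $Z=B\oplus K$.
Let $j$ be given by $u$ and this embedding, and let $\pi$ be the projection.
Let
\[
  O\subset\Coend_A\times\Coend_Z\times\Coend_B
\]
be the suboperad of triples $(x,z,y)$ such that $zj=j^{\otimes n}x$ and
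$\pi^{\otimes n}z=y\pi$. We claim that the map $O\to\Coend_u$ which forgets $z$
is a surjective quasi-isomorphism.

Let $\rho$ be a graded retraction of $j$ and let $\sigma:B\to Z$ be the
inclusion. A graded section of our map is given by
\[
  z=j^{\otimes n}x\rho+\sigma^{\otimes n}y\pi(\id-j\rho).
\]
The kernel in arity $n$ is $[Z/A,\ker\pi^{\otimes n}]$. It is contractible,
because $\ker\pi^{\otimes n}$ is a direct sum of tensor products that each have
a factor $K$. This proves the claim. Any lift $P\to O$ of the given morphism
$P\to\Coend_u$ makes $Z$ a coalgebra, with $j$ and $\pi$ morphisms.
\end{proof}

Applying Lemma~\ref{lem:fact} to the codiagonal, we see that every
$\Omega Q$-coalgebra $U$ has a \emph{cylinder}
\begin{equation}\label{eq:cyl}
  \begin{tikzcd}[column sep=large]
    U\oplus U \ar[r, hook, "{(j_0,j_1)}"] & Z \ar[r, "\pi", "\sim"'] & U,
  \end{tikzcd}
  \qquad \pi j_0=\pi j_1=\id_U .
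\end{equation}

\section{The Cobar equivalence}\label{sec:main}

Let $\alpha:\Qb\to P$ be a twisting morphism with $P$ cofibrant. In the model
structure of~\cite[\S8]{LL} on $\cog P$, the cofibrations are the injective
morphisms and the weak equivalences are the quasi-isomorphisms. In that
of~\cite[\S10]{LL} on $\calg Q$, a morphism is a weak equivalence, or a
fibration, exactly when its image under $\Cadj_\alpha$ is one. This section
deals with the case $P=\Omega Q$, $\Cob_\alpha=\Cob$.

\begin{theorem}\label{thm:main}
The unit $\eta_V:V\to\Cadj\Cob V$ is a quasi-isomorphism for every
$\Omega Q$-coalgebra $V$. The adjunction $\Cob\dashv\Cadj$ between
$\cog{\Omega Q}$ and $\calg Q$ is a model equivalence.
\end{theorem}

\subsection{The strategy}

We state the retract argument for any twisting morphism, since it will be used
again in \S\ref{sec:koszul}.

\begin{definition}
A twisting morphism $\alpha:\Qb\to P$ has the \emph{factorisation property} if,
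for all $P$-coalgebras $U$ and $V$, every morphism
$f:\Cob_\alpha U\to\Cob_\alpha V$ can be written
\[
  f=r\circ\Cob_\alpha j,
\]
where $j:U\to E$ is a morphism of $P$-coalgebras and
$r:\Cob_\alpha E\to\Cob_\alpha V$ is a morphism whose linear part is a
quasi-isomorphism.
\end{definition}

\begin{proposition}[Retract argument]\label{prop:retract}
If $\alpha$ has the factorisation property, then the unit
$\eta_V:V\to\Cadj_\alpha\Cob_\alpha V$ is a quasi-isomorphism for every
$P$-coalgebra $V$. If moreover $P$ is cofibrant, then
$\Cob_\alpha\dashv\Cadj_\alpha$ is a model equivalence.
\end{proposition}

\begin{proof}
Put $W=\Cadj_\alpha\Cob_\alpha V$ and let
$\varepsilon:\Cob_\alpha W\to\Cob_\alpha V$ be the counit. Factor it as
$\varepsilon=r\circ\Cob_\alpha j$, with $j:W\to E$. Let $r':E\to W$ be adjoint
to $r$, so that $r=\varepsilon\circ\Cob_\alpha r'$. Then
\[
  \varepsilon\circ\Cob_\alpha(r'j)=r\circ\Cob_\alpha j=\varepsilon,
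\]
and the universal property of $\varepsilon$ forces $r'j=\id_W$. Taking linear
parts gives a commutative diagram of complexes
\[
  \begin{tikzcd}
    W \ar[r, "j"] \ar[dr, "\varepsilon_0"']
    & E \ar[r, "r'"] \ar[d, "r_0"]
    & W \ar[dl, "\varepsilon_0"] \\
    & V &
  \end{tikzcd}
\]
whose top row composes to the identity. So $\varepsilon_0$ is a retract of the
quasi-isomorphism $r_0$, hence a quasi-isomorphism. The triangle identity
$\varepsilon\circ\Cob_\alpha\eta_V=\id$ gives $\varepsilon_0\eta_V=\id_V$, and
$\eta_V$ is a quasi-isomorphism too.

The adjoint of a morphism $\varphi:\Cob_\alpha V\to\Lambda$ is
$\Cadj_\alpha(\varphi)\circ\eta_V$. It is a quasi-isomorphism if and only if
$\Cadj_\alpha(\varphi)$ is one, that is, if and only if $\varphi$ is a weak
equivalence. This is the definition of a model equivalence.
\end{proof}

\subsection{The mapping cylinder}

\begin{proposition}\label{prop:mc}
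Every $\infty$-morphism $f:U\rightsquigarrow V$ of $\Omega Q$-coalgebras can be
written $f=r\circ\Cob j$, where $j:U\to E$ is an injective morphism of
$\Omega Q$-coalgebras and $r:E\rightsquigarrow V$ is an $\infty$-morphism such
that $r_0$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Choose a cylinder~\eqref{eq:cyl} for $U$. We construct the following diagram of
$Q$-algebras, in which the square is a push-out:
\[
  \begin{tikzcd}[column sep=large]
    \Cob U \ar[r, "f"] \ar[d, "\Cob j_1"']
    & \Cob V \ar[d, "\Cob k"] \ar[dr, bend left=20, "\id"] & \\
    \Cob Z \ar[r, "\Phi"] \ar[rr, bend right=22, "f\circ\Cob\pi"']
    & \Cob E \ar[r, "r"] & \Cob V .
  \end{tikzcd}
\]

\emph{The graded algebra.} Choose a graded splitting $Z=Y\oplus j_1U$ with
$j_0U\subset Y$. Put $E=Y\oplus V$. Let $k:V\to E$ be the inclusion and let
$j:U\to Y\subset E$ be given by $j_0$. Let $\Phi:Z^Q\to E^Q$ be the morphism of
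graded algebras which is the inclusion on $Y$ and is given by $k^Qf$ on
$j_1U\cong U$. Then
\begin{equation}\label{eq:Phi}
  \Phi\,j_0^Q=j^Q
  \quad\text{and}\quad
  \Phi\,j_1^Q=k^Qf .
\end{equation}

\emph{The derivation.} Let $D_E$ be the derivation of $E^Q$ which equals
$\Phi D_Z$ on $Y$ and $k^QD_V$ on $V$. We apply Lemma~\ref{lem:gen}(2) twice.
First, $k^Q$ commutes with the derivations. Next, so does $\Phi$: this holds on
$Y$ by definition, and on $j_1U$ by~\eqref{eq:Phi}, because $j_1^Q$, $k^Q$ and
$f$ commute with the derivations.

The generators $Y$ and $V$ of $E^Q$ come from the $Q$-algebras $\Cob Z$ and
$\Cob V$, through maps that commute with $D$ and with $\Theta$. Hence
$D_E^2=\Theta$ on generators, and so everywhere by Lemma~\ref{lem:gen}(3). By
Lemma~\ref{lem:rosetta}, $E$ is an $\Omega Q$-coalgebra with
$\Cob E=(E^Q,D_E)$. By the same lemma and~\eqref{eq:Phi}, both $k$ and $j$ are
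morphisms of coalgebras.

\emph{The map $r$.} Let $r:E^Q\to V^Q$ be the morphism of graded algebras which
equals $f\pi^Q$ on $Y$ and the inclusion on $V$. Using~\eqref{eq:Phi} and
$\pi j_1=\id$, one checks on generators that
\[
  r\,k^Q=\id
  \quad\text{and}\quad
  r\,\Phi=f\pi^Q .
\]
Both right-hand sides commute with the derivations. So $r$ commutes with them
on $V$ and on $Y$, hence everywhere. Moreover
$r\,j^Q=r\,\Phi\,j_0^Q=f\pi^Qj_0^Q=f$.

\emph{Its linear part.} The chain map $\Phi_0:Z\to E$ is the identity on $Y$
and sends $j_1U$ into $V$. It thus induces an isomorphism of complexes
$Z/j_1U\cong E/V$. The left-hand side is acyclic, since $j_1$ is a section of
the quasi-isomorphism $\pi$. So $k$ is a quasi-isomorphism. As $r_0k=\id_V$, so
is $r_0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:mc}, the canonical twisting morphism $\Qb\to\Omega Q$
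has the factorisation property, and $\Omega Q$ is cofibrant by
Lemma~\ref{lem:cof}. Apply Proposition~\ref{prop:retract}.
\end{proof}

\begin{remark}
The alternative `$\mathbb Q$-linear or planar' was used only in
Lemma~\ref{lem:cof}, and the unit statement depends on that lemma only through
the existence of the cylinders~\eqref{eq:cyl}. Over a field of any
characteristic, the unit is therefore a quasi-isomorphism whenever
$\Omega Q$-coalgebras have cylinders. This is the case when they carry the
transferred model structure, as they do for the quasi-planar cooperads
of~\cite{LR}.
\end{remark}

\section{Cofibrant operads with a Koszul dual}\label{sec:koszul}

\standing{In this section $P$ is a cofibrant dg-operad, and $\alpha:\Qb\to P$ is
a twisting morphism whose associated map $g:\Omega Q\to P$ is a
quasi-isomorphism.}

\begin{theorem}\label{thm:koszul}
The unit $V\to\Cadj_\alpha\Cob_\alpha V$ is a quasi-isomorphism for every
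$P$-coalgebra $V$. The adjunction $\Cob_\alpha\dashv\Cadj_\alpha$ between
$\cog P$ and $\calg Q$ is a model equivalence.
\end{theorem}

We shall trade the mapping cylinder for a $P$-coalgebra. For this we use, as
in~\cite{LL}, the usual model structure on dg-operads, whose weak equivalences
are the quasi-isomorphisms and whose fibrations are the surjections
(see~\cite{Hi}, and~\cite{Mu} for planar operads).

\subsection{Extensions and retractions}

\begin{lemma}\label{lem:ext}
Let $v:O\to O'$ be a trivial cofibration of dg-operads, let $A$ be an
$O'$-coalgebra, and let $j:v^*A\to B$ be an injective morphism of
$O$-coalgebras. Then the structure of $B$ extends along $v$ to an
$O'$-coalgebra structure for which $j$ is a morphism.
\end{lemma}

\begin{proof}
The projection $\Coend_j\to\Coend_A$ is surjective: if $\rho$ is a graded
retraction of $j$, then $x\mapsto(x,j^{\otimes n}x\rho)$ is a graded section.
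So there is a lift in the square
\[
  \begin{tikzcd}
    O \ar[r] \ar[d, "v"'] & \Coend_j \ar[d, two heads] \\
    O' \ar[r] \ar[ur, dashed] & \Coend_A ,
  \end{tikzcd}
\]
and it provides the required structure.
\end{proof}

The next proof adapts Sullivan's way of splitting a contractible factor off a
free algebra~\cite{Su}.

\begin{lemma}\label{lem:retr}
Let $e:A\to B$ be an injective quasi-isomorphism of $\Omega Q$-coalgebras.
There is an $\infty$-morphism $\rho:B\rightsquigarrow A$ such that
$\rho\circ\Cob e=\id$.
\end{lemma}

\begin{proof}
Lift a graded complement of the cycles of $B/A$ to a graded subobject
$X\subset B$. As $B/A$ is acyclic, we have $B=A\oplus X\oplus dX$, and
$d:X\to dX$ is invertible. Let $t$ be the endomorphism of the graded algebra
$B^Q$ which fixes $A\oplus X$ and satisfies $td=D_B$ on $X$. Then $t_0=\id$.

We claim that $t$ is invertible. Put $F_{-1}Q=0$ and $J_n=B^{Q/F_{n-1}Q}$, so
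that $J_0=B^Q$ and
\[
  B^Q=\varprojlim B^{F_{n-1}Q}=\varprojlim B^Q/J_n .
\]
By~\eqref{eq:corad}, the restriction of $w$ to $F_nQ$ is the sum of the trivial
decomposition $F_nQ\cong F_nQ\comp\one$ and of a map with values in
$F_{n-1}Q\comp Q$. Consider the formula $t=B^w\ell\,(ti)^Q$, followed by
restriction to $F_nQ$. The first summand contributes $t_0^Q=\id$, and the
contribution of the second vanishes on $J_n$. Hence $(t-\id)J_n\subset J_{n+1}$,
which proves the claim.

The derivation $D'=t^{-1}D_Bt$ satisfies $D'^2=\Theta$. It equals $D_A$ on $A$
and $d$ on $X$, whence $D'd=\Theta$ on $X$. Let $\pi:B\to A$ be the projection
along $X\oplus dX$. Then $\pi^QD'=D_A\pi^Q$ holds on $A$. Both sides vanish on
$X$, and also on $dX$, because $\pi^Q\Theta=\Theta\pi^Q$ vanishes on $X$. By
Lemma~\ref{lem:gen}(2), the equality holds on $B^Q$. So $\rho=\pi^Qt^{-1}$ is
an $\infty$-morphism. Since $te^Q=e^Q$, we have $\rho\,e^Q=\id$.
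\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
By Proposition~\ref{prop:retract}, it suffices to check the factorisation
property. As in Ken Brown's lemma, factor $(g,\id):\Omega Q\amalg P\to P$ into
a cofibration $(u,v):\Omega Q\amalg P\to\widetilde P$ and a weak equivalence
$p:\widetilde P\to P$. Then $pu=g$ and $pv=\id$. Since $\Omega Q$ and $P$ are
cofibrant, $u$ and $v$ are trivial cofibrations.

Let $U$ and $V$ be $P$-coalgebras and let $f:g^*U\rightsquigarrow g^*V$ be an
$\infty$-morphism. Write $f=r\circ\Cob j$ as in Proposition~\ref{prop:mc}, with
$j:g^*U\to E$ injective. By Lemma~\ref{lem:ext} applied to $u$, we have
$E=u^*\widetilde E$ for some $\widetilde P$-coalgebra $\widetilde E$ such that
$j:p^*U\to\widetilde E$ is a morphism. Put $E'=v^*\widetilde E$. As $pv=\id$,
the map $j:U\to E'$ is a morphism of $P$-coalgebras.

It remains to compare $g^*E'$ with $E$. Form the push-out of
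$\widetilde P$-coalgebras
\[
  A=p^*E'\amalg_{p^*U}\widetilde E,
  \qquad\text{so that}\qquad
  v^*A=E'\amalg_UE' .
\]
By Lemma~\ref{lem:fact}, the codiagonal factors as
$v^*A\hookrightarrow Z\xrightarrow{\sim}E'$ in $\cog P$. By Lemma~\ref{lem:ext}
applied to $v$, the complex $Z$ becomes a $\widetilde P$-coalgebra under $A$.
Restricting along $u$ gives two morphisms of $\Omega Q$-coalgebras
\[
  g^*E'\xrightarrow{\ e'\ }u^*Z\xleftarrow{\ e\ }E
  \qquad\text{with}\qquad e'j=ej .
\]
As chain maps, both are sections of $Z\to E'$, so both are injective
quasi-isomorphisms. Lemma~\ref{lem:retr} provides
$\rho:u^*Z\rightsquigarrow E$ with $\rho\circ\Cob e=\id$. In particular
$\rho_0$ is a quasi-isomorphism. The $\infty$-morphism
\[
  \widetilde r=r\circ\rho\circ\Cob e':g^*E'\rightsquigarrow g^*V
\]
has linear part $r_0\rho_0e'$, which is a quasi-isomorphism, and
\[
  \widetilde r\circ\Cob_\alpha j
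  =r\circ\rho\circ\Cob e\circ\Cob j
  =r\circ\Cob j=f . \qedhere
\]
\end{proof}

\end{document}
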